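\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\let\Re\relax \DeclareMathOperator{\Re}{Re}
\let\Im\relax \DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\jap}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Logarithmic Decay of a Damped Hypoelliptic Wave Equation\\ on a Smooth Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the damped wave equation associated with a sum of squares of $C^\infty$ H\"ormander vector fields on a closed surface. Using weights adapted to the degenerate coefficient, we prove a Carleman estimate that requires no assumption on the singular set, and we deduce a resolvent estimate. For damping on an arbitrary open set, solutions with data in the domain of the generator decay at least like $(\log t)^{-1/\kappa}$. The integer $\kappa$ is at most the step of the vector fields and can be much smaller. On surfaces, this removes the analyticity assumption from a theorem of Laurent and L\'eautaud, and it improves their rate in the analytic case as well.

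\vskip 3mm\noindent
{\bf keywords.} Carleman estimate; hypoelliptic wave equation; sub-Laplacian; logarithmic stability

\vskip 3mm\noindent
{\bf AMS 2020 subject classification:} Primary 35H20; Secondary 35B60, 93B07, 93D20
\end{abstract}

\section{Introduction}

This paper deals with the energy decay of a damped wave equation whose spatial part is degenerate elliptic. Let $M$ be a compact connected $C^\infty$ surface without boundary, with a smooth positive density. Let $X_1,\dots,X_q$ be real $C^\infty$ vector fields on $M$, and set $L=\sum_iX_i^*X_i$. The model is
\begin{equation}\label{system}
\left\{\begin{array}{lcl}
u_{tt}+Lu+b\,u_t=0&\mbox{in}&(0,\infty)\times M,\\[1mm]
u(0)=u^0,\quad u_t(0)=u^1&\mbox{in}&M,
\end{array}\right.
\end{equation}
where $b\in L^\infty(M)$ is nonnegative and has a positive lower bound on a non-empty open set $\omega$. We assume H\"ormander's condition: at each $p\in M$, the iterated brackets of the $X_i$ span $T_pM$. We denote by $k(p)$ the least length of brackets needed for this, and by $k=\max_Mk(p)$ the step. Throughout, $k\ge2$.

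The energy of a solution and its derivative are
$$
E(t)=\frac12\int_M\Big(\sum_i|X_iu|^2+|u_t|^2\Big),\qquad E'(t)=-\int_Mb\,|u_t|^2 .
$$
By \cite{Hor67,RS}, $L$ is essentially self-adjoint on $C^\infty(M)$, its kernel consists of the constants, and for each integer $n\ge1$,
\begin{equation}\label{RS}
\|u\|_{H^{2n/k}}+\sum_{l\le2n}\ \sum_{i_1,\dots,i_l}\|X_{i_1}\cdots X_{i_l}u\|_{L^2}\le C_n\|(1+L)^nu\|_{L^2}.
\end{equation}
We equip $\cH=(D(L^{1/2})/\C)\times L^2(M)$ with the energy norm and put
$$
\cA(u_1,u_2)=(u_2,\,-Lu_1-bu_2),\qquad D(\cA)=(D(L)/\C)\times D(L^{1/2}).
$$
Then \eqref{system} becomes $U'=\cA U$. The operator $\cA$ has compact resolvent and generates a contraction semigroup.

For elliptic $L$, Lebeau \cite{Leb} obtained the decay rate $(\log t)^{-1}$ for data in $D(\cA)$; see also \cite{Burq} for its final form. For hypoelliptic $L$, Laurent and L\'eautaud \cite{LL1,LL2} proved the rate $(\log t)^{-1/k}$ in any dimension, provided that the manifold, the density and the vector fields are \emph{real-analytic}. Their proof rests on a quantitative Holmgren theorem. The non-analytic examples of \cite{LL1} are Grushin-type operators that remain analytic in one variable. As they point out in \cite{LL2}, without analyticity even the unique continuation theorem of Bony \cite{Bony} is not well understood, and Bahouri \cite{Bah} has counterexamples with a smooth potential in dimension three.

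In dimension two, qualitative unique continuation is due to Watanabe \cite{Wat}, but it gives no rate. Unique continuation and Carleman estimates for Baouendi--Grushin operators and their perturbations can be found in \cite{Gar,BGM,BM}, and heat observability on almost-Riemannian surfaces is studied in \cite{BHT}. For general smooth fields, the set where $L$ degenerates may have crossings, tangency points and infinitely many components.

Two questions therefore arise. Does logarithmic decay hold on surfaces without analyticity? Is the step the right exponent? We answer the first positively and the second negatively. Consider the compact sets $Z_j=\{p\in M:\ k(p)>j\}$.

\begin{definition}\label{def}
The {\bf essential step} $\kappa$ is the least integer $j\ge1$ with the following property: every neighborhood of $Z_j$ contains finitely many disjoint, smoothly embedded closed discs whose interiors cover $Z_j$.
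\end{definition}

Since $Z_k=\emptyset$, we have $\kappa\le k$. Moreover, $\kappa\le j$ whenever $Z_j$ is a finite disjoint union of points and smooth arcs. Our main result is the following.

\begin{theorem}\label{th-main}
For every integer $j\ge1$ there exists $C>0$ such that
$$
\|e^{t\cA}U_0\|_{\cH}\le\frac{C}{[\log(t+2)]^{j/\kappa}}\,\|U_0\|_{D(\cA^j)},\qquad\forall\,t>0,\quad U_0\in D(\cA^j).
$$
\end{theorem}

It comes from part (ii) of the next statement, which contains the tunneling estimate for eigenfunctions.

\begin{theorem}\label{th-uc}
For every non-empty open set $\omega\subset M$ there exists $C>0$ such that, for all $\lambda\ge1$ and $u\in D(L)$:
\begin{enumerate}
\item[{\rm (i)}] for every complex potential $V$ with $\|V\|_{L^\infty}\le\lambda^2$,
$$\|u\|_{L^2(M)}\le e^{C\lambda^k}\big(\|u\|_{L^2(\omega)}+\|(L+V)u\|_{L^2(M)}\big);$$
\item[{\rm (ii)}] for the constant potential $-\lambda^2$,
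$$\|u\|_{L^2(M)}\le e^{C\lambda^\kappa}\big(\|u\|_{L^2(\omega)}+\|(L-\lambda^2)u\|_{L^2(M)}\big).$$
\end{enumerate}
\end{theorem}

A generic almost-Riemannian structure has finite $Z_2$, made of its tangency points \cite{ABS}. If such points are present, then $k=3$ and $\kappa\le2$. For the analytic fields $\partial_x$ and $(\sin^{2n}x+\sin^2y)\partial_y$ on the torus, $k=2n+1$ and $\kappa=1$, so the rate $(\log t)^{-1/(2n+1)}$ of \cite{LL2} becomes $(\log t)^{-1}$. For every pair $2\le\kappa\le k$ there is an example in which Theorem \ref{th-main} is optimal (Remark \ref{rem-opt}); we do not claim optimality for each individual operator. By \cite{Bah}, Theorem \ref{th-uc}(i) has no analogue in dimension three.

Our starting point is the method of Robbiano and Zhang \cite{RZ} for Kelvin--Voigt damping. They prove a Carleman estimate across the zero set of a smooth coefficient $a\ge0$ without describing that set. Glaeser's inequality $|\nabla a|^2\le Ca$ makes a regularization of $a$ a slowly varying weight, and the estimate is written in this weight. The Carleman parameter is superlinear in the frequency, which produces a fractional power of $\log t$. We apply this idea to the coefficient $a$ in the local form $\partial_x^2+\partial_ya\partial_y$ of $-L$.

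The new difficulty is that this operator stays degenerate after division by the weight. We overcome it by adding to the Carleman phase the logarithmic potential of a measure built from the complex zeros of $a(\cdot,y)$. Glaeser's inequality implies that this potential is Lipschitz. Subharmonic phases in the plane go back to Carleman \cite{Car}, and were adapted to small exceptional sets by Donnelly and Fefferman \cite{DF}. Our anisotropic rescaling is in the spirit of \cite{NSW}.

The proof has three steps. Section 2 constructs the coordinates and the weights. Section 3 proves the Carleman estimate and Theorem \ref{th-uc}(i). Section 4 lowers $k$ to $\kappa$ by a positive commutator argument and gives the resolvent estimate.

We write $\|\cdot\|_O$ for the norm of $L^2(O)$, and $\|\cdot\|$, $(\cdot\,|\,\cdot)$ for the norm and inner product of $L^2(M)$. The notation $f\lesssim g$ stands for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. Finally, $\jap{z}=(1+|z|^2)^{1/2}$, and $B(w,\rho)$ is a Euclidean disc in $\C$.

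\section{Preliminaries}

In this section we work near a fixed point $p_*\in M$.

\subsection{Normal form and the weight $\nu$}

\begin{lemma}\label{lem-order}
In any coordinates $(x,y)$ centered at $p_*$, the function $x\mapsto\sum_i(X_iy)^2(x,0)$ vanishes at $0$ to order at most $2k(p_*)-2$.
\end{lemma}

\begin{proof}
Let $n=k(p_*)$, and let $I_j$ be the ideal of germs generated by $x^j$ and $y$. If the claim fails, then $X_iy\in I_n$ for all $i$, so $X_iI_j\subset I_{j-1}$ for $j\le n$. By induction, using $[X_i,Y]y=X_i(Yy)-Y(X_iy)$, each bracket $Y$ of length $l\le n$ satisfies $Yy\in I_{n-l+1}$. Thus $Yy(p_*)=0$ for all these brackets, contrary to the definition of $n$.
\end{proof}

Choose a function $x$ with $\sum_i(X_ix)^2>0$ at $p_*$. Let $y$ be a local first integral of $\sum_i(X_ix)X_i$ with $dy\neq0$. Then $(x,y)$ are coordinates, which we center at $p_*$, and $\sum_i(X_ix)(X_iy)=0$. Hence
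\begin{equation}\label{normal}
-L=c_0\big(\partial_x^2+\partial_ya\partial_y+c_1\partial_x+c_2a\partial_y\big),\qquad a=\frac{\sum_i(X_iy)^2}{\sum_i(X_ix)^2}\ge0,
\end{equation}
with $c_0,c_1,c_2$ smooth and $c_0>0$.

By Lemma \ref{lem-order} and the Malgrange preparation theorem \cite[Theorem 7.5.5]{Hor}, we can write $a=a_0P$ near the origin. Here $a_0>0$ is smooth, and $P$ is a monic polynomial in $x$ of degree $2m$, with real coefficients smooth in $y$, where
\begin{equation}\label{m}
2\le m+1\le\max\{k(p_*),2\}.
\end{equation}
If $a(0)=0$, then $P(x,0)=x^{2m}$. If $a(0)>0$, we simply take $P=1+x^2$. In both cases $P(\cdot,y)\ge0$ on $\R$ for small $y$. We extend $a=a_0P$ to $\R^2$, keeping $P\ge0$, $a_0\asymp1$, and the coefficients of $P$ constant for large $|y|$. Set
$$
f=\sqrt a,\qquad \alpha=\frac1{m+1}\le\frac12 .
$$
Glaeser's inequality \cite{Gla} states that $|g'|^2\le2\|g''\|_{L^\infty}\,g$ for $0\le g\in C^2(\R)$. Therefore, for bounded $x$, the functions $f$ and $\sqrt P$ are uniformly Lipschitz in $y$, and
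\begin{equation}\label{glaeser}
|f_y|\lesssim1,\qquad|f_{yy}|\lesssim1/f\qquad\mbox{where }f>0 .
\end{equation}
Let $x_1(y),\dots,x_{2m}(y)$ be the complex roots of $P(\cdot,y)$. For $p=(x,y)$, put
$$F(p,r)=\max_{|t-x|\le r}f(t,y).$$

\begin{lemma}\label{lem-poly}
Let $I$ be $[x-r,x]$ or $[x,x+r]$. Uniformly in $p$ and $r>0$,
\begin{gather*}
F(p,r)\asymp\prod_i\big(r+|x-x_i(y)|\big)^{1/2},\\
\int_If(t,y)\,dt\asymp rF(p,r),\qquad\int_If(t,y)^{-\alpha}dt\lesssim rF(p,r)^{-\alpha}.
\end{gather*}
In particular, $F(p,r)\gtrsim r^m$ and $F(p,2r)\lesssim F(p,r)$.
\end{lemma}

\begin{proof}
Call the product $\Pi$. Clearly $F\lesssim\Pi$. Since $m\alpha<1$, the mean of $|t-x_i|^{-m\alpha}$ on $I$ is $\lesssim(r+|x-x_i|)^{-m\alpha}$. By H\"older's inequality with $2m$ factors, the mean of $f^{-\alpha}$ is $\lesssim\Pi^{-\alpha}$. By Jensen's inequality, the mean of $f$ is $\gtrsim\Pi$. All the claims follow.
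\end{proof}

For $0<\delta\le1$, define a length $\ell(p)$ and a weight $\nu(p)$ by
\begin{equation}\label{nu}
\ell(p)\,F(p,\ell(p))=\delta,\qquad\nu(p)=F(p,\ell(p)).
\end{equation}
For example, $\nu\asymp(\delta+a)^{1/2}$ when $a=x^2$. This weight plays the role of $(1+\lambda^2a^2)^{1/2}$ in \cite{RZ}. We also set
$$r_*(p)=\min_i|x-x_i(y)|,\qquad d(p)=r_*(p)F(p,r_*(p)).$$
On bounded sets, Lemma \ref{lem-poly} gives
\begin{equation}\label{scales}
\begin{gathered}
d\asymp r_*f,\qquad r_*\lesssim d^\alpha,\qquad\ell\lesssim\delta^\alpha,\qquad\delta\lesssim\nu\lesssim1,\\
f\le\nu,\qquad\mbox{and}\qquad\nu\asymp f\ \mbox{ where }d\ge\delta .
\end{gathered}
\end{equation}

\subsection{A conformal coordinate}

For $p_0=(x_0,y_0)$ and $p=(x,y)$, let
$$
\zeta_{p_0}(p)=\int_{x_0}^xf(t,y_0)\,dt+i(y-y_0).
$$
By Lemma \ref{lem-poly}, $|x-x_0|\lesssim|\zeta_{p_0}(p)|^\alpha$.

\begin{lemma}\label{lem-z}
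There exist a closed square $Q$ centered at $0$ and a homeomorphism $z$ of class $C^1$ from a neighborhood of $Q$ onto an open subset of $\C$, such that $z(0)=0$ and
$$dz=A\,(f\,dx+i\,dy),\qquad|A|\asymp1 .$$
The map $z$ is a smooth diffeomorphism where $f>0$. For $p_0,p\in Q$,
\begin{equation}\label{freeze}
\begin{gathered}
|z(p)-z(p_0)|\asymp|\zeta_{p_0}(p)|,\\
|z(p)-z(p_0)-A(p_0)\zeta_{p_0}(p)|\lesssim|\zeta_{p_0}(p)|^{1+\alpha}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi(x,y)=\int_0^xf(t,y)\,dt$ and $\zeta=\xi+iy$. The map $\zeta$ is a homeomorphism. Since $f$ is Lipschitz in $y$, we have $|\zeta(p)-\zeta(p_0)|\asymp|\zeta_{p_0}(p)|$ and $\xi_y=\int_0^xf_y\,dt$. By \eqref{glaeser}, for all but finitely many $t$,
$$
|f_y(t,y)-f_y(t,y_0)|\lesssim\min\Big\{1,\frac{|y-y_0|}{f(t,y_0)}\Big\}\le\frac{|y-y_0|^\alpha}{f(t,y_0)^\alpha}.
$$
Integrating with Lemma \ref{lem-poly}, we get
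$$|\xi_y(p)-\xi_y(p_0)|\lesssim|y-y_0|^\alpha+|x-x_0|\lesssim|\zeta(p)-\zeta(p_0)|^\alpha.$$
Thus $\zeta$ is $C^1$, and the form $f\,dx+i\,dy=d\xi+(i-\xi_y)\,dy$ has $C^\alpha$ coefficients in the $\zeta$-plane. Its squared modulus is a $C^\alpha$ Riemannian metric there.

By the Korn--Lichtenstein theorem \cite{Chern}, such a metric has a local isothermal coordinate of class $C^{1,\alpha}$. This gives $z$ and $A$, with $z$ bi-Lipschitz in $\zeta$ and $A$ of class $C^\alpha$ in $\zeta$. To obtain the second estimate in \eqref{freeze}, integrate $dz$ from $p_0$ to $(x,y_0)$ and then to $p$. Smoothness where $f>0$ follows from the elliptic equation $z_x+ifz_y=0$.
\end{proof}

We identify functions of $p$ with functions of $z$. The symbols $\nabla$, $\Delta$ and $d^2z$ denote the gradient, the Laplacian and the area element of the $z$-plane. Where $f>0$,
\begin{equation}\label{conf}
d^2z=|A|^2f\,dx\,dy,\qquad|\nabla u|^2=\frac{|u_x|^2+a|u_y|^2}{|A|^2a},
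\end{equation}
and $|A|^2a\,\Delta u=u_{xx}+au_{yy}-f^{-1}f_xu_x+ff_yu_y$. Since $|f_x|/f\lesssim1/r_*$, it follows from \eqref{normal}, \eqref{glaeser} and \eqref{scales} that
\begin{equation}\label{lap}
|\Delta u|\lesssim f^{-2}|Lu|+d^{-1}|\nabla u| .
\end{equation}
We fix a disc $B_*=B(0,\rho_*)$ such that $B(0,2\rho_*)\subset z(Q)$.

\subsection{The potential of the roots}

To $\varsigma\in\C$ we attach a probability measure $\pi_\varsigma$ on $\R$. It has density $|\Im\varsigma|/(\pi|x-\varsigma|^2)$ if $\varsigma\notin\R$, and it is the Dirac mass at $\varsigma$ otherwise. For compactly supported Lipschitz $g$, we have the classical identity
\begin{equation}\label{poisson}
\int g\,d\pi_\varsigma=-\frac1\pi\int_\R(|D_x|g)(x)\,\log|x-\varsigma|\,dx .
\end{equation}
Indeed, $|D_x|g$ is the derivative of the Hilbert transform of $g$, and $\pi^{-1}\partial_x\log|x-\varsigma|$ is the Hilbert transform of $\pi_\varsigma$.

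Let $n_y=\sum_i\pi_{x_i(y)}$. This measure has mass $2m$ and is weakly continuous in $y$. We define two kinds of measures on $\C$:
\begin{itemize}
\item $\mu$ is the image under $z$ of the restriction of $n_y(dx)\,dy$ to $Q$;
\item $\mu_{p_0}$ is the image of $n_{y_0}(dx)\,dy$ under the map $A(p_0)\zeta_{p_0}:\R^2\to\C$.
\end{itemize}
Note that $\mu\ne0$, and that $\mu_{p_0}$ is a superposition, of bounded total weight, of length measures on parallel lines. Both measures give mass $\lesssim\rho$ to every disc of radius $\rho$. We refer to this as linear growth.

\begin{lemma}\label{lem-flat}
Let $w=z(p_0)\in B_*$. If $\chi$ vanishes outside $B(0,\rho)$ and has Lipschitz constant at most $1/\rho$, then
$$
\Big|\int\chi(z-w)\,d\mu(z)-\int\chi\,d\mu_{p_0}\Big|\lesssim\rho^{1+\alpha^2/2}.
$$
\end{lemma}

\begin{proof}
By linear growth we may assume that $\rho$ is small. Only points of $Q$ with $|\zeta_{p_0}(p)|\lesssim\rho$ then contribute. By \eqref{freeze}, replacing $z(p)-w$ with $A(p_0)\zeta_{p_0}(p)$ costs $O(\rho^{1+\alpha})$. It therefore suffices to prove, for fixed $y$ with $|y-y_0|\lesssim\rho$, that
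\begin{equation}\label{slice}
\Big|\int g\,d(n_y-n_{y_0})\Big|\lesssim\rho^{\alpha^2/2},\qquad g(x)=\chi\big(A(p_0)\zeta_{p_0}(x,y)\big).
\end{equation}

Define $r$ by $rF(p_0,r)=\rho$, so that $\rho\lesssim r\lesssim\rho^\alpha$. By Lemma \ref{lem-poly}, $g$ is supported in an interval $|x-x_0|\le C_1r$ with $C_1\ge1$, and $|g'|\lesssim1/r$. Hence
\begin{equation}\label{Dg}
\big\||D_x|g\big\|_{L^2}\lesssim r^{-1/2},\qquad\big||D_x|g(x)\big|\lesssim\frac r{|x-x_0|^2}\quad\mbox{for }|x-x_0|\ge2C_1r .
\end{equation}
Put $\mathcal R(x)=\log\big(P(x,y)/P(x,y_0)\big)$. For bounded $x$, the function $\sqrt P$ is Lipschitz in $y$, while $|\mathcal R|\lesssim\rho$ for large $|x|$. Since $\log^2(1+s)\lesssim s^\alpha$, we obtain
$$
\mathcal R(x)^2\lesssim\rho^\alpha\big(1+f(x,y)^{-\alpha}+f(x,y_0)^{-\alpha}\big).
$$
Also $F((x_0,y),r)\ge F(p_0,r)-C\rho\ge\frac12F(p_0,r)$, because $r$ is small. By Lemma \ref{lem-poly}, for every $t\ge r$ the mean of $\mathcal R^2$ on $|x-x_0|\le t$ is
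$$\lesssim\rho^\alpha\big(1+F(p_0,r)^{-\alpha}\big)\lesssim r^\alpha.$$
By \eqref{poisson}, the integral in \eqref{slice} equals $-\pi^{-1}\int\mathcal R\,|D_x|g\,dx$. We use \eqref{Dg} and the Cauchy--Schwarz inequality, first on $|x-x_0|\le2C_1r$ and then on the remaining dyadic intervals. The resulting bound is $Cr^{\alpha/2}\lesssim\rho^{\alpha^2/2}$.
\end{proof}

For $0<\delta\le1$, define the smooth functions
\begin{align*}
G(w)&=\int\log\Big(\delta+\sqrt{\delta^2+|w-z|^2}\Big)\,d\mu(z),\\
H(w)&=\frac1\delta\int\Big\langle\frac{w-z}\delta\Big\rangle^{-3}d\mu(z).
\end{align*}

\begin{lemma}\label{lem-GH}
The following hold on $B_*$, uniformly in $\delta$.
\begin{enumerate}
\item[{\rm (i)}] $\Delta G=H/\delta$, $H\lesssim1$, and $|\nabla^jH|\lesssim\delta^{-j}H$ for $j=1,2$. Moreover, $H(w)\lesssim H(w')\jap{(w-w')/\delta}^3$.
\item[{\rm (ii)}] $H\gtrsim(1+d/\delta)^{-2}$.
\item[{\rm (iii)}] $|\nabla G|\lesssim1$.
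\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\Delta\log(1+\jap z)=\jap z^{-3}$. The bound $H\lesssim1$ follows from linear growth. The other inequalities hold for the kernel $\jap{\cdot/\delta}^{-3}$, hence for $H$.

(ii) Let $w=z(p_0)$ and $\rho=C_2(\delta+d(p_0))$. The root nearest to $x_0$ gives $n_{y_0}$-mass at least $1/2$ to the interval $|x-x_0|\le2r_*(p_0)$. On this interval $|\Re\zeta_{p_0}|\lesssim d(p_0)$. So $\mu_{p_0}(B(0,\rho/2))\gtrsim\rho$ if $C_2$ is large.

If $\rho$ is below a fixed constant, Lemma \ref{lem-flat} with $\chi=(1-|z|/\rho)_+$ yields $\mu(B(w,\rho))\gtrsim\rho$, and thus $H(w)\gtrsim(\delta/\rho)^2$. Otherwise we use $H\gtrsim\delta^2$, which holds because $\mu\ne0$.

(iii) Let $K(z)=z/(s(\delta+s))$ with $s=(\delta^2+|z|^2)^{1/2}$. Then
$$\nabla G(w)=-\int(\theta K)(z-w)\,d\mu(z),$$
where $0\le\theta\le1$ is a fixed radial cutoff equal to $1$ on a large disc. Split $\theta K$ dyadically at the scales $\rho_j=2^j\delta\lesssim1$, $j\ge0$. Each piece is $C\rho_j^{-1}$ times a function as in Lemma \ref{lem-flat}. Therefore
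$$
\nabla G(w)=-\int\theta K\,d\mu_{p_0}+O\Big(\sum_j\rho_j^{\alpha^2/2}\Big),
$$
and the sum is bounded. When $\theta K$ is integrated along a line at distance $h$ from the origin, the tangential component cancels by symmetry. The normal component is at most $\int h(h^2+t^2)^{-1}dt\le\pi$. Hence the first term is bounded too.
\end{proof}

\section{Carleman Estimate}

Let $\Omega$ be an open set with $\overline\Omega\subset B_*$. Let $\varphi$ be real and harmonic near $\overline\Omega$, with $\nabla\varphi\ne0$ on $\overline\Omega$. We use the phase
$$
\Phi=\tau(\varphi+\varepsilon G),\qquad\delta=R/\tau ,
$$
where $G$, $H$ and $\nu$ are defined with this value of $\delta$.

\begin{theorem}\label{th-carleman}
For every sufficiently small $\varepsilon>0$ there exist $R,C,\tau_0>0$ such that, for all $\tau\ge\tau_0$ and $u\in C_0^\infty(z^{-1}(\Omega))$,
$$
\tau^{\frac4{m+1}}\int\nu^{-3}e^{2\Phi}|u|^2\,dx\,dy\le C\int\nu^{-3}e^{2\Phi}|Lu|^2\,dx\,dy .
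$$
\end{theorem}

In the proof we may take $u$ real. Integrals are with respect to $dx\,dy$ unless stated otherwise. Set
$$
\cE(u)=\delta^{-2}\nu|u|^2+\nu^{-1}\big(|u_x|^2+a|u_y|^2\big).
$$
By Lemma \ref{lem-GH}(ii), there is a constant $h_0>0$ such that
\begin{equation}\label{off}
d\ge\delta\quad\mbox{and}\quad d^{-2}\lesssim\delta^{-2}H\qquad\mbox{on }\{H\le2h_0\}.
\end{equation}
We first estimate $u$ outside the layer $\{H\ge h_0\}$, which contains the zeros of $a$.

\begin{lemma}\label{lem-off}
For every sufficiently small $\varepsilon>0$ there exists $R\ge1$ such that, for $\tau\ge R$ and $u\in C_0^\infty(z^{-1}(\Omega))$,
$$
\int He^{2\Phi}\cE(u)\lesssim\delta^2\int\nu^{-3}e^{2\Phi}|Lu|^2+\int_{\{H\ge h_0\}}e^{2\Phi}\cE(u).
$$
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function of $H$ with values in $[0,1]$, equal to $1$ for $H\le h_0$ and to $0$ for $H\ge2h_0$. By \eqref{off}, $v=\chi u$ is a smooth compactly supported function of $z$.

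The operator $\mathcal D=\partial_{\bar z}-\Phi_{\bar z}$ satisfies $[\mathcal D^*,\mathcal D]=\frac12\Delta\Phi$. Testing this identity on $e^\Phi\partial_zv$ and using $\Delta\Phi=\varepsilon R\delta^{-2}H$, we get
\begin{equation}\label{dbar}
2\varepsilon R\,\delta^{-2}\int He^{2\Phi}|\nabla v|^2d^2z\le\int e^{2\Phi}|\Delta v|^2d^2z .
\end{equation}
By \eqref{lap} and \eqref{off}, with a constant independent of $R$,
$$
|\Delta v|\lesssim\chi f^{-2}|Lu|+\delta^{-1}H^{1/2}|\nabla v|+\mathbf 1_{\{h_0\le H\le2h_0\}}\big(\delta^{-1}|\nabla u|+\delta^{-2}|u|\big).
$$
When $\varepsilon R$ is large, the second term is absorbed by the left side of \eqref{dbar}.

Next, Lemma \ref{lem-GH} gives $\nabla\Phi\cdot\nabla\varphi\gtrsim\tau$ for small $\varepsilon$, and $|\nabla H|\lesssim\tau H/R$. Expanding the identity $\int\Div(He^{2\Phi}v^2\nabla\varphi)\,d^2z=0$, we find for large $R$ that
$$
\tau^2\int He^{2\Phi}v^2\,d^2z\lesssim\int He^{2\Phi}|\nabla v|^2d^2z .
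$$
Finally, on $\{H\le2h_0\}$, \eqref{scales} and \eqref{conf} show that
$$\cE(u)\,dx\,dy\asymp(\delta^{-2}u^2+|\nabla u|^2)\,d^2z,\qquad f^{-4}d^2z\asymp\nu^{-3}dx\,dy.$$
This proves the bound for the integral over $\{H<h_0\}$. On the remaining set we use $H\lesssim1$.
\end{proof}

From now on $\varepsilon$ and $R$ are fixed. Inside the layer we shall rescale and use the following Liouville property.

\begin{lemma}\label{lem-liouville}
Let $\mathfrak a\ge0$ be a nonzero polynomial on $\R$, let $S(s)=\int_0^s\sqrt{\mathfrak a}$, and let $\beta\in\R$. Suppose that $u_{ss}+\mathfrak a(s)u_{tt}=0$ in $\R^2$ and that
$$
\iint\jap t^{-6}e^{2\sigma S(s)+2\beta t}\big(|u|^2+|u_s|^2\big)\,ds\,dt<\infty
$$
for all $\sigma$ in a non-empty open interval $J$. Then $u=0$.
\end{lemma}

\begin{proof}
Fix $\eta_0\in\R$ and choose $\sigma\in J$ with $|\sigma|\ne|\eta_0|$. Let $\varsigma=\pm(\eta_0+i\beta)$, with the sign chosen so that $\Re\varsigma=|\eta_0|$. For small $\vartheta>0$ and $\chi\in C_0^\infty(\eta_0-\vartheta,\eta_0+\vartheta)$, set
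$$v(s)=\chi(D_t)\big(e^{\beta t}u(s,\cdot)\big).$$
It suffices to prove that $v=0$.

In this proof, norms and inner products are those of $L^2(\jap{\vartheta t}^{-6}dt)$. On functions with spectrum in $[\eta_0-\vartheta,\eta_0+\vartheta]$, the operator $D_t-\eta_0$ is a convolution with a kernel of size $O(\vartheta^2\jap{\vartheta t}^{-5})$. So it has norm $O(\vartheta)$. Since $v''=\mathfrak a\,(D_t+i\beta)^2v$, the function $v$ is $C^2$ and
\begin{equation}\label{ode}
\|v''-\mathfrak a\varsigma^2v\|\le C\vartheta\,\mathfrak a\|v\|,\qquad\int e^{2\sigma S}\big(\|v\|^2+\|v'\|^2\big)\,ds<\infty .
\end{equation}

{\it Case $|\eta_0|>|\sigma|$.} Take $|\sigma|<\sigma_1<|\eta_0|$ and let $I=\Re\big(\bar\varsigma\,(v'|v)\big)$. For small $\vartheta$,
$$
I'\ge\sigma_1\big(\|v'\|^2+\mathfrak a|\varsigma|^2\|v\|^2\big)\ge2\sigma_1S'|I| .
$$
If $I(s_0)>0$, then $I\gtrsim e^{2\sigma_1S}$ for $s\ge s_0$. If $I(s_0)<0$, then $|I|\gtrsim e^{-2\sigma_1S}$ for $s\le s_0$. Both contradict $\int e^{2\sigma S}|I|\,ds<\infty$. Hence $I=0$, and so $v=0$.

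{\it Case $|\eta_0|<|\sigma|$.} After reflecting $s$, we may assume $\sigma>0$. For large $s$, let $\mathbf v=(v,v'/\sqrt{\mathfrak a})$. Since $\mathfrak a'\mathfrak a^{-3/2}\to0$,
$$
\Big\|\frac{d\mathbf v}{dS}-\begin{pmatrix}0&1\\ \varsigma^2&0\end{pmatrix}\mathbf v\Big\|\le\big(C\vartheta+o(1)\big)\|\mathbf v\|\qquad\mbox{as }s\to+\infty .
$$
The eigenvalues of the matrix have real parts $\pm\eta_0$. For small $\vartheta$ and large $s_0$, Gronwall's lemma gives $\|\mathbf v(s_0)\|\lesssim e^{\sigma S(s)}\|\mathbf v(s)\|$ for all $s\ge s_0$. The right side is square integrable, so $\mathbf v(s_0)=0$. By \eqref{ode} and Gronwall's lemma again, $v=0$.
\end{proof}

\begin{lemma}\label{lem-layer}
For every $\vartheta>0$ there exists $C_\vartheta$ with the following property. If $\delta\le1/C_\vartheta$, $w\in\Omega$, $H(w)\ge h_0$ and $u\in C_0^\infty(z^{-1}(\Omega))$, then
$$
\int_{\{|z-w|<\delta\}}e^{2\Phi}\cE(u)\le\int\Big\langle\frac{z-w}\delta\Big\rangle^{-6}e^{2\Phi}\Big(\vartheta\,\cE(u)+C_\vartheta\,\delta^2\nu^{-3}|Lu|^2\Big).
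$$
\end{lemma}

\begin{proof}
Suppose that the inequality fails with $C_\vartheta=n$, for some $\delta_n\le1/n$, $w_n=z(p_n)$ and $u_n$. Write $\ell_n=\ell(p_n)$ and $A_n=A(p_n)$. We pass to subsequences freely, and assume that $A_n$ converges. Introduce the variables
$$
p=p_n+(\ell_ns,\delta_nt),\qquad a_n=\frac a{\nu(p_n)^2},\qquad\nu_n=\frac\nu{\nu(p_n)},\qquad z_n=\frac{z-w_n}{\delta_nA_n}.
$$

{\it The coefficients.} By \eqref{nu}, the maximum of $a_n(\cdot,0)$ on $[-1,1]$ is $1$. Up to a factor tending to $1$, the function $a_n(\cdot,0)$ is a polynomial of degree $2m$. By \eqref{glaeser}, $|\partial_t\sqrt{a_n}|\lesssim\ell_n\to0$. Hence $a_n\to\mathfrak a(s)$ and $\partial_ta_n\to0$ locally uniformly, where $\mathfrak a\ge0$ is a nonzero polynomial. By \eqref{freeze}, $z_n\to S(s)+it$ locally uniformly, with $S=\int_0^s\sqrt{\mathfrak a}$.

The function $\nu_n$ is obtained from $a_n$ by the rule \eqref{nu} with $\delta=1$. It therefore converges locally uniformly to the function $\nu_\infty(s)$ obtained from $\mathfrak a$ by the same rule. This limit is continuous, positive and at least $\sqrt{\mathfrak a}$. It follows that $1\lesssim\nu_\infty\lesssim\jap s^m$.

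{\it The phase.} By Lemma \ref{lem-GH}(iii), the functions
$$\Phi_n(\zeta)=\Phi(w_n+\delta_nA_n\zeta)-\Phi(w_n)$$
are uniformly Lipschitz on discs that exhaust $\C$. They converge to a Lipschitz function $\Phi_\infty$. Moreover,
$$
\Delta\Phi_n(\zeta)=\varepsilon R|A_n|^2\int\jap{A_n(\zeta-\zeta')}^{-3}d\mu_n(\zeta'),
$$
where $\mu_n$ is the image of $\mu/\delta_n$ under $z\mapsto(z-w_n)/(\delta_nA_n)$. These measures have uniform linear growth. By Lemma \ref{lem-flat}, their vague limit is invariant under imaginary translations.

So $\Delta\Phi_\infty$ is a continuous nonnegative function of $\Re\zeta$ alone. It is positive at $0$, since $H(w_n)\ge h_0$. The derivative of $\Phi_\infty$ with respect to $\Im\zeta$ is bounded and harmonic, hence constant. We conclude that
$$
\Phi_\infty(\zeta)=\psi(\Re\zeta)+\beta\Im\zeta,\qquad\mbox{with }\psi\mbox{ convex and not affine}.
$$

{\it The solutions.} Up to a common factor, $\cE(u_n)$ and $\delta_n^2\nu^{-3}|Lu_n|^2$ are equal to
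$$
\cE_n=\nu_n|u_n|^2+\nu_n^{-1}\big(|\partial_su_n|^2+a_n|\partial_tu_n|^2\big)\qquad\mbox{and}\qquad\nu_n^{-3}|\ell_n^2Lu_n|^2 .
$$
After multiplying $u_n$ by a constant, we thus have
\begin{gather}
\iint_{\{|A_nz_n|<1\}}e^{2\Phi_n(z_n)}\cE_n\,ds\,dt=1,\label{norm1}\\
\iint\jap{A_nz_n}^{-6}e^{2\Phi_n(z_n)}\big(\vartheta\,\cE_n+n\,\nu_n^{-3}|\ell_n^2Lu_n|^2\big)\,ds\,dt\le1 .\label{norm2}
\end{gather}
By \eqref{freeze} and Lemma \ref{lem-poly}, the domains in \eqref{norm1} lie in a fixed bounded set. By \eqref{norm2}, the functions $u_n$, $\partial_su_n$ and $\sqrt{a_n}\,\partial_tu_n$ are bounded in $L^2_{loc}$. In view of \eqref{normal}, we also have
\begin{equation}\label{eqn}
\partial_s^2u_n+\partial_t(a_n\partial_tu_n)\to0\quad\mbox{in }L^2_{loc}.
\end{equation}

Away from the finitely many lines $\{\mathfrak a=0\}$, Rellich's theorem applies to $u_n$. Thin strips around these lines carry uniformly small local mass, because $u_n$ and $\partial_su_n$ are bounded in $L^2_{loc}$. Hence $u_n\to u$ in $L^2_{loc}(\R^2)$, and $u_{ss}+\mathfrak a u_{tt}=0$. By lower semicontinuity,
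$$
\iint\jap{S+it}^{-6}e^{2\psi(S)+2\beta t}\big(\nu_\infty|u|^2+\nu_\infty^{-1}|u_s|^2\big)\,ds\,dt\le1/\vartheta .
$$
For $\psi'(-\infty)<\sigma<\psi'(+\infty)$, the function $e^{\sigma S-\psi(S)}$ decays exponentially in $|s|$. So Lemma \ref{lem-liouville} applies and gives $u=0$.

Finally, multiply \eqref{eqn} by $\chi^2u_n$, with $\chi\in C_0^\infty(\R^2)$, and integrate by parts. This shows that $\cE_n\to0$ in $L^1_{loc}$, which contradicts \eqref{norm1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-carleman}]
Take a maximal $\delta$-separated subset $\{w_j\}$ of $\Omega\cap\{H\ge h_0\}$. Lemma \ref{lem-GH}(i) gives $\jap{(z-w_j)/\delta}^{-3}\lesssim H(z)$. Therefore
$$\sum_j\jap{(z-w_j)/\delta}^{-6}\lesssim H(z)\lesssim1.$$
Sum the inequalities of Lemma \ref{lem-layer} over $j$, insert the result in Lemma \ref{lem-off}, and choose $\vartheta$ small. This yields $\int He^{2\Phi}\cE(u)\lesssim\delta^2\int\nu^{-3}e^{2\Phi}|Lu|^2$. Since $\delta=\ell\nu$, we obtain
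$$
\int H\ell^{-4}\,\nu^{-3}e^{2\Phi}|u|^2\lesssim\int\nu^{-3}e^{2\Phi}|Lu|^2 .
$$
It remains to check that $H\ell^{-4}\gtrsim\delta^{-4\alpha}$. We use \eqref{scales} and Lemma \ref{lem-GH}(ii). Where $d\le\delta$, we have $H\gtrsim1$ and $\ell\lesssim\delta^\alpha$. Where $d\ge\delta$, we have $\ell^{-1}\ge f/\delta\gtrsim d^{1-\alpha}/\delta$. Since $\alpha\le1/2$, this gives $H\ell^{-4}\gtrsim\delta^{-2}d^{2-4\alpha}\ge\delta^{-4\alpha}$.
\end{proof}

We now pass from the local estimate to propagation of smallness.

\begin{theorem}\label{th-prop}
Let $j\ge1$, and let $\mathcal U\subset M\setminus Z_j$ be open and connected. Let $O,O'$ be non-empty open sets with closures in $\mathcal U$. For every $N>0$ there exists $C>0$ such that
\begin{equation}\label{prop}
\|u\|_{O'}\le e^{C\lambda^j}\big(\|u\|_O+\|(L+V)u\|\big)+e^{-N\lambda^j}\|u\|
\end{equation}
for all $\lambda\ge1$, $u\in C^\infty(M)$ and $\|V\|_{L^\infty}\le\lambda^2$. When $j=1$, we assume $V=-\lambda^2$.
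\end{theorem}

\begin{proof}
Set $g=(L+V)u$. For a real cutoff $\chi$, pairing $g$ with $\chi^2u$ gives
\begin{equation}\label{cacc}
\sum_i\|\chi X_iu\|\lesssim\lambda\|u\|_{\supp\chi}+\|g\| .
\end{equation}

If $j=1$, then $L$ is elliptic on $\mathcal U$ and the result is classical. By \cite{LR}, for non-empty open sets $K,K'\Subset(0,1)\times\mathcal U$ there exist $K''\Subset(0,1)\times\mathcal U$ and $\theta\in(0,1)$ such that
$$
\|v\|_{K'}\lesssim\|v\|_{H^1(K'')}^{1-\theta}\big(\|(\partial_s^2-L)v\|_{K''}+\|v\|_K\big)^\theta .
$$
Take $v=e^{\lambda s}u$, and use \eqref{cacc} and Young's inequality.

Let $j\ge2$. Write $O\to O'$ if for every $N$ the estimate \eqref{prop} holds with some $C$. This relation is transitive, and it is preserved under finite unions of the sets $O'$. By connectedness and compactness, it suffices to show that each $p_*\in\mathcal U$ has a neighborhood $O_*$ such that $O\to O_*$ for every non-empty open $O\subset O_*$.

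We use the coordinate $z$ at $p_*$, with $\rho=\rho_*/8$ and $O_*=B(0,\rho)$. Given a disc $B(w,2\rho_0)\subset O$, apply Theorem \ref{th-carleman} with
$$
\Omega=\{\rho_0/2<|z-w|<6\rho\},\qquad\varphi=-\log|z-w| .
$$
By Lemma \ref{lem-GH}(iii), we can choose $\varepsilon$ so that $\varepsilon|G-G(w)|\le\frac14\log2$ on $B_*$. Then the oscillation of $\Phi$ on $\Omega$ is $O(\tau)$. Also, its values on $\{|z-w|\le2\rho\}$ exceed its values on $\{|z-w|\ge4\rho\}$ by at least $\frac\tau2\log2$.

Let $\chi\in C_0^\infty(z^{-1}(\Omega))$ equal $1$ near $\{\rho_0\le|z-w|\le4\rho\}$. We have
$$L(\chi u)=\chi g-V\chi u+[L,\chi]u.$$
By \eqref{m}, $m+1\le j$. So the term $V\chi u$ is absorbed when $\tau\ge K\lambda^j$ with $K$ large. The commutator is estimated by \eqref{cacc}, and $\tau^{-1}\lesssim\nu\lesssim1$. We obtain, for some $C,c>0$,
$$
\|u\|_{B(w,2\rho)}\le e^{C\tau}\big(\|u\|_{B(w,2\rho_0)}+\|g\|\big)+e^{-c\tau}\|u\|,\qquad\tau\ge K\lambda^j ,
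$$
where the discs are regarded as subsets of $M$. Since $O_*\subset B(w,2\rho)$, it remains to take for $\tau$ a large multiple of $\lambda^j$.
\end{proof}

Theorem \ref{th-uc}(i) follows by taking $j=k$, $\mathcal U=O'=M$, $O=\omega$ and $N=1$, since $C^\infty(M)$ is dense in $D(L)$.

\section{Resolvent estimate}

We use the following case of a theorem of Batty and Duyckaerts \cite{BD}, which extends \cite{Leb,Burq}. If $\cA$ generates a bounded semigroup and $\|(\cA-i\lambda)^{-1}\|\le Ce^{C|\lambda|^\kappa}$ for all $\lambda\in\R$, then $\|e^{t\cA}\cA^{-j}\|\le C_j[\log(t+2)]^{-j/\kappa}$. Theorem \ref{th-main} is thus reduced to the next result.

\begin{theorem}\label{th-res}
The operator $\cA$ has no spectrum on $i\R$, and there exists $C>0$ such that
$$
\|(\cA-i\lambda)^{-1}\|_{\mathcal L(\cH)}\le Ce^{C|\lambda|^\kappa},\qquad\lambda\in\R .
$$
\end{theorem}

Theorem \ref{th-prop} controls a quasimode outside $Z_\kappa$ at the cost $e^{C\lambda^\kappa}$. We have to show that a quasimode cannot concentrate on $Z_\kappa$ up to an error $O(\lambda^{-\infty})$. The discs of Definition \ref{def} provide a multiplier for this purpose.

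Fix an auxiliary Riemannian metric on $M$. The principal symbol $\sigma_L$ is a quadratic form of rank one at each point of $Z_1$. Its largest eigenvalue is therefore simple on an open neighborhood $\mathcal N$ of $Z_1$.

\begin{lemma}\label{lem-disc}
Near any smoothly embedded closed disc $D\subset\mathcal N$ there exist a smooth frame $(T,W)$ and a smooth real function $y$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] $Ty=0$ and $Wy=1$.
\item[{\rm (ii)}] With $\gamma_i=X_iy$, the fields $T$ and $\gamma_iW$ are smooth linear combinations of $X_1,\dots,X_q$.
\item[{\rm (iii)}] With $a=\sum_i\gamma_i^2$, we have $L=T^*T+W^*aW$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a slightly larger open disc, choose a smooth eigen-covector $\varpi$ for the largest eigenvalue, with $\sum_i\varpi(X_i)^2=1$. Put $T=\sum_i\varpi(X_i)X_i$, so that $\varpi(T)=1$.

The existence of a first integral of $T$ without critical points near $D$ is a classical result of Kamke. We recall the argument. By the Poincar\'e--Bendixson theorem, every orbit leaves each compact subset of the open disc in both time directions. So $T\phi=-\Div T$ can be solved near $D$: split the right side by a partition of unity, and integrate each piece along a flow box whose ends lie outside a neighborhood of $D$. Then $e^\phi T$ is divergence free, and we let $y$ be its stream function.

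Define $W$ by $\varpi(W)=0$ and $Wy=1$. Then $X_i=\varpi(X_i)T+\gamma_iW$ and $\sum_i\varpi(X_i)\gamma_i=Ty=0$. This gives (ii) and the identity $\sum_i|X_iu|^2=|Tu|^2+a|Wu|^2$, which is (iii).
\end{proof}

Given $\lambda=\lambda_n\to\infty$, we call a sequence of functions \emph{negligible} if it is $O(\lambda^{-\infty})$ in every Sobolev norm. We omit the index $n$.

\begin{lemma}\label{lem-escape}
There is no sequence $u$ with $u=\mathbf 1_{[\lambda^2-1,\lambda^2+1]}(L)u$ and $\|u\|\to1$, such that $(L-\lambda^2)u$ is negligible and $\chi u$ is negligible for every $\chi\in C_0^\infty(M\setminus Z_\kappa)$.
\end{lemma}

\begin{proof}
Suppose that such a sequence exists. By \eqref{RS}, $\|u\|_{H^s}\lesssim\lambda^{ks}$ for $s\ge0$. We denote by $\Psi^s$ the classical pseudo-differential operators of order $s$ on $M$. They do not depend on $\lambda$.

\smallskip
{\it Step 1: microlocalization.} Let
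$$\Sigma=\{(p,\xi):\ p\in Z_\kappa,\ \xi\ne0,\ \sigma_L(p,\xi)=0\}.$$
We claim that
\begin{equation}\label{micro}
Bu\ \mbox{ is negligible whenever the microsupport of $B\in\Psi^s$ misses }\Sigma .
\end{equation}
Put $h=1/\lambda$. By semiclassical ellipticity and propagation of singularities \cite[Appendix E]{DZ}, the set $\mathrm{WF}_h(u)\cap T^*M$ is contained in $\{\sigma_L=1\}$ and is invariant under the Hamilton flow of $\sigma_L$. By hypothesis it lies over $Z_\kappa\subset Z_1$.

A trajectory in $\{\sigma_L=1\}$ projects to a curve whose velocity is a nonzero combination of the $X_i$. If this curve stays in $Z_1$, its velocity is parallel to $\partial_x$ in the coordinates of \eqref{normal}. Then the coefficient $a$ in \eqref{normal} vanishes on a segment $y=\mathrm{const}$, which Lemma \ref{lem-order} forbids. So $\mathrm{WF}_h(u)\cap T^*M$ is empty. Consequently $\Theta u$ is negligible for every semiclassical cutoff $\Theta$ to a bounded set of frequencies $h\xi$.

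Now take $B$ as in \eqref{micro}. Choose $\chi=1$ near $Z_\kappa$, with support so small that $\sigma_L>0$ on the microsupport of $B\chi$. The terms $B(1-\chi)u$ and $B\chi\Theta u$ are negligible. If $\Theta$ equals $1$ on a large ball, then $h^2L-1$ is elliptic on the microsupport of $B\chi(1-\Theta)$, including at fiber infinity. So $B\chi(1-\Theta)u$ is negligible too, and \eqref{micro} follows.

Cover $Z_\kappa$ by the interiors of finitely many disjoint closed discs in $\mathcal N$. Over each disc, $\Sigma$ splits into two closed parts according to the sign of $\xi(W)$. For each part choose an operator in $\Psi^0$ that is microlocally the identity near that part and microlocally zero near the others. We also require its kernel to be supported in the interior of that disc, in both variables. By \eqref{micro}, the sum of these operators reproduces $u$ up to a negligible error.

Along a subsequence, one of them, say $\Pi$, therefore satisfies
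$$v=\Pi u,\qquad\|v\|\gtrsim1 .$$
Let $D$ and $\Sigma^+$ be the corresponding disc and part of $\Sigma$. Changing the signs of $y$ and $W$ if necessary, we assume $\xi(W)>0$ on $\Sigma^+$. By \eqref{micro} applied to $[L,\Pi]$, the sequence $(L-\lambda^2)v$ is negligible. We extend the $\gamma_i$ to $M$ using a cutoff equal to $1$ near $D$, and keep the notation $a=\sum_i\gamma_i^2$.

\smallskip
{\it Step 2: the positive commutator.} Choose a positive definite, self-adjoint, elliptic operator in $\Psi^1$ that equals $-i(W+\frac12\Div W)$ microlocally near $\Sigma^+$. Its square root $\Lambda$ is an invertible elliptic element of $\Psi^{1/2}$ \cite{See}. Put $w=\Lambda^{-1}v$. Then
\begin{equation}\label{wlow}
\|w\|\asymp\|v\|_{H^{-1/2}}\ge\|v\|^2/\|v\|_{H^{1/2}}\gtrsim\lambda^{-k/2}.
\end{equation}
Hence negligible terms are $O(\lambda^{-\infty})\|w\|$. By Lemma \ref{lem-disc} and \eqref{micro},
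$$
\Im\big((L-\lambda^2)v\,|\,yv\big)=\Im(aWv\,|\,v)=\Re(a\Lambda^2v\,|\,v)+O(\lambda^{-\infty}),
$$
and the left side is $O(\lambda^{-\infty})$. Moreover,
$$\tfrac12(a\Lambda^2+\Lambda^2a)=\Lambda a\Lambda+\tfrac12[\Lambda,[\Lambda,a]],$$
where the double commutator belongs to $\Psi^{-1}$. It follows that $\|\gamma_i\Lambda^2w\|\lesssim\|w\|$. Since $[\gamma_i,\Lambda^2]\in\Psi^0$, we obtain
\begin{equation}\label{gain}
\|\gamma_iw\|_{H^1}\lesssim\|w\| .
\end{equation}

The operator $[L,\Lambda^{-1}]\Lambda$ has the form $\sum_iB_iX_i+B_0$ with $B_i\in\Psi^0$. So $(L-\lambda^2)w=\sum_iB_iX_iw+B_0w$ up to a negligible term. Pairing with $w$, we get
\begin{equation}\label{weq}
\sum_i\|X_iw\|+\|(L-\lambda^2)w\|\lesssim\lambda\|w\| .
\end{equation}
In particular, $\lambda^2\|w\|_{H^{-1}}\lesssim\|Lw\|_{H^{-1}}+\lambda\|w\|\lesssim\lambda\|w\|$. Interpolating with \eqref{gain} gives
\begin{equation}\label{aw}
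\int_Ma|w|^2\lesssim\lambda^{-1}\|w\|^2 .
\end{equation}

\smallskip
{\it Step 3: spreading along $T$.} Let $Y=-i\big(\gamma_jW+\frac12\Div(\gamma_jW)\big)$ for some $j\in\{1,\dots,q\}$. By \eqref{gain}, $\|Yw\|\lesssim\|w\|$. Commute $Y$ repeatedly with $\Lambda^{-1}\Pi$, and use Lemma \ref{lem-disc}(ii), \eqref{RS} and \eqref{wlow}. This gives, for every integer $l\ge1$,
$$\|Y^{2l}w\|\lesssim\lambda^{2l}\lesssim\lambda^{2l+k/2}\|w\|.$$
Since $Y$ is symmetric, the sequence $\|Y^lw\|$ is logarithmically convex in $l$. Therefore $\|Y^2w\|\lesssim\lambda^{1+\vartheta}\|w\|$ for every $\vartheta>0$. Together with \eqref{weq} and Lemma \ref{lem-disc}, this yields
\begin{equation}\label{Teq}
\|Tw\|_D+\|(T^2+\lambda^2)w\|_D\lesssim\lambda^{1+\vartheta}\|w\| .
\end{equation}

Cover $Z_\kappa\cap D$ by finitely many small boxes in $D$, with coordinates $(x,y)$ in which $T=\partial_x$. By \eqref{micro}, $w$ is negligible outside these boxes. The $x$-derivative of $(|w|^2+\lambda^{-2}|w_x|^2)^{1/2}$ is at most $\lambda^{-1}|w_{xx}+\lambda^2w|$ in modulus. So in each box, \eqref{Teq} implies
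$$\int\sup_x|w|^2\,dy\lesssim\lambda^{2\vartheta}\|w\|^2 .$$
By Lemma \ref{lem-order}, we may assume that in each box some $x$-derivative of $a$, of order between $1$ and $2k-2$, is bounded away from zero. The set $\{x:\ a(x,y)\le\lambda^{-1/2}\}$ then has length $\lesssim\lambda^{-1/(4k)}$. Using \eqref{aw} on the complement of this set, we find
$$
\|w\|^2\lesssim\big(\lambda^{2\vartheta-1/(4k)}+\lambda^{-1/2}\big)\|w\|^2 .
$$
For $\vartheta<1/(8k)$ and large $\lambda$, this contradicts \eqref{wlow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-uc}{\rm (ii)}]
If the estimate fails, there are $\lambda_n\ge1$ and $u_n$ with $\|u_n\|=1$ and
$$\|u_n\|_\omega+\|(L-\lambda_n^2)u_n\|\le e^{-n\lambda_n^\kappa}.$$
Part (i) forces $\lambda_n\to\infty$. Replace $u_n$ by $\mathbf 1_{[\lambda_n^2-1,\lambda_n^2+1]}(L)u_n$. This changes $u_n$ by at most $e^{-n\lambda_n^\kappa}$ in $L^2$, so the inequality persists up to a factor $2$. By \eqref{RS}, $(L-\lambda_n^2)u_n$ is now negligible.

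The open set $M\setminus Z_\kappa$ meets $\omega$, because $Z_1$ has empty interior by Lemma \ref{lem-order}. It is also connected. Indeed, the discs in Definition \ref{def} can be chosen to avoid any two given points of it, and their complement is connected.

Theorem \ref{th-prop} with $j=\kappa$ now gives $\|\chi u_n\|\lesssim e^{-\lambda_n}$ for every $\chi\in C_0^\infty(M\setminus Z_\kappa)$. By interpolation with $\|u_n\|_{H^s}\lesssim\lambda_n^{ks}$, the sequence $\chi u_n$ is negligible. This contradicts Lemma \ref{lem-escape}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-res}]
Since $\cA$ has compact resolvent, its spectrum consists of eigenvalues. If $\cA(u_1,u_2)=0$, then $u_2$ is constant and $Lu_1+bu_2=0$. Integration over $M$ gives $u_2=0$, so $u_1$ is constant. Thus $0$ is not an eigenvalue.

Let $\lambda\ne0$ be real and $(\cA-i\lambda)(u_1,u_2)=(f_1,f_2)$. Choose the representative $f_1$ with mean zero, and the representative $u_1$ such that $u_2=i\lambda u_1+f_1$. Then
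$$
(L-\lambda^2+i\lambda b)u_1=g,\qquad g=-f_2-(b+i\lambda)f_1 .
$$
Pair this equation with $u_1$ and take imaginary and real parts. We get
\begin{equation}\label{apriori}
|\lambda|\int_Mb|u_1|^2\le\|g\|\,\|u_1\|,\qquad\sum_i\|X_iu_1\|^2\le\lambda^2\|u_1\|^2+\|g\|\,\|u_1\| .
\end{equation}
If $g=0$, then $u_1$ vanishes on $\omega$, and $u_1=0$ by Theorem \ref{th-uc}(i). So there is no spectrum on $i\R$, and it remains to consider $|\lambda|\ge1$. By Theorem \ref{th-uc}(ii) and \eqref{apriori},
$$
\|u_1\|\le e^{C|\lambda|^\kappa}\big(\|g\|+\|g\|^{1/2}\|u_1\|^{1/2}\big).
$$
Young's inequality gives $\|u_1\|\le e^{C'|\lambda|^\kappa}\|g\|$. We conclude using the second estimate in \eqref{apriori}, the relation $u_2=i\lambda u_1+f_1$, and the bound $\|g\|\lesssim|\lambda|\,\|(f_1,f_2)\|_\cH$.
\end{proof}

\begin{remark}\label{rem-opt}
{\rm The Grushin modes of \cite{BCG,LL2} show that the exponents are optimal. Let $2\le\kappa\le k$. On $(\R/2\pi\mathbb Z)^2$, take $L=-\partial_x^2-\partial_ya\partial_y$, where $a$ is a sum of squares of smooth functions. Choose $a=x^{2\kappa-2}$ for $|x|\le1$, $a=(x-2)^{2k-2}+y^2$ near $(2,0)$, and $a>0$ elsewhere. The step is $k$ and the essential step is $\kappa$.

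Let $\psi$ be the ground state of $-\partial_x^2+x^{2\kappa-2}$ on $\R$, with eigenvalue $e_0$. This function and its derivatives are $O(e^{-c|x|^\kappa})$. Take $\chi\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and set
$$u_n=\chi(x)\psi(n^{1/\kappa}x)e^{iny},\qquad\lambda_n^2=e_0n^{2/\kappa},\qquad U_n=(u_n,i\lambda_nu_n).$$
Then $(L-\lambda_n^2)u_n=O(e^{-cn})$ in $C^\infty$. If $b=0$ for $|x|\le1$, we have $\|U_n\|_{D(\cA^j)}\lesssim n^{j/\kappa}\|U_n\|_\cH$. By Duhamel's formula, $\|e^{t\cA}U_n\|_\cH\ge\frac12\|U_n\|_\cH$ for $t\le e^{cn/2}$ and large $n$.

Choosing $n\asymp\log t$ shows that the rate in Theorem \ref{th-main} is attained. The same functions show that the exponent in Theorem \ref{th-uc}(ii) cannot be lowered for this operator. Taking $\kappa=k$ gives the same conclusion for Theorem \ref{th-uc}(i).}
\end{remark}

\end{document}
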